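\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\bs}{\backslash}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Generalized and uniform scales on arbitrary monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stammeier proved that a right LCM monoid has at most one generalized scale, and characterized when it has one. We remove all hypotheses on the monoid: uniqueness, a criterion for existence, and an explicit construction hold without least common multiples and without cancellation. They even hold for the larger class of uniform scales, which includes the natural scales of Ledrappier's shift, of $ax+b$-semigroups over rings of integers, and of finite higher-rank graphs with one vertex. For right LCM monoids, we show that a single axiom forces a homomorphism to be the uniform scale, and deduce an existence criterion in terms of irreducible elements that needs no arithmetic independence.
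\end{abstract}

\maketitle

\section{Introduction}
\noindent Generalized scales were introduced by Afsar, Brownlowe, Larsen and Stammeier \cite{ABLS} to single out a time evolution on the $C^*$-algebra of a \emph{right LCM monoid}. This is a left cancellative monoid in which two principal right ideals are disjoint or intersect in a principal right ideal. The resulting equilibrium states were studied further in \cite{BLRS}, and \cite{NS} treats the dynamics given by any homomorphism to $[1,\infty)$. We are concerned with the underlying algebraic problem of deciding which monoids carry a distinguished scale.

Let $S$ be any monoid. We write $s\Cap t$, and say that $s$ \emph{meets} $t$, if $sS\cap tS\neq\emptyset$. Otherwise $s$ and $t$ are \emph{orthogonal}, written $s\perp t$. We put $s\sim t$ if $s$ and $t$ meet the same elements. The class of $1$ is the \emph{core} $S_c$. For right LCM monoids, $\sim$ is the usual core equivalence by \cite[Lemma~2.3]{Sta}, so the following extends \cite[Definition~1.1]{Sta} to all monoids.

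\begin{definition}\label{def:gen}
A nontrivial homomorphism $N\colon S\to\N^\times$ is a \emph{generalized scale} if, for each $n\in N(S)$,
\begin{enumerate}[(G1)]
\item the set $N^{-1}(n)/_\sim$ has exactly $n$ elements;
\item any two elements of $N^{-1}(n)$ are equivalent or orthogonal; and
\item each element of $S$ meets an element of $N^{-1}(n)$.
\end{enumerate}
\end{definition}

To our knowledge, the strongest results on this notion are those of Stammeier \cite[Theorems~3.6 and~4.13]{Sta}. A right LCM monoid has at most one generalized scale, and it has one exactly when four conditions hold (the terms are recalled in Section~\ref{sec:prelim}):
\begin{enumerate}[(S1)]
\item the coconnected components of its core graph are finite, and their sizes freely generate a nontrivial submonoid of $\N^\times$;
\item these components have no edges;
\item the monoid is noncore factorable;
\item it has balanced factorization.
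\end{enumerate}
The proofs use least common multiples throughout, notably to show that $N(S)$ is a free abelian monoid. Moreover, (S1) excludes examples with an evident natural scale, such as Ledrappier's shift, and \cite[Section~5]{Sta} calls for a more flexible notion. This leaves three questions.
\begin{enumerate}[1.]
\item Does uniqueness hold beyond right LCM monoids?
\item Which monoids admit a generalized scale?
\item Is there a wider class of scales with equally definite answers?
\end{enumerate}

We answer all three. Following \cite{BRRW,BS}, a finite set $F\subset S$ is a \emph{foundation set} if each element of $S$ meets an element of $F$. It is \emph{accurate} if its elements are mutually orthogonal.

\begin{definition}\label{def:unif}
Let $N\colon S\to\N^\times$ be a homomorphism. A \emph{block} for $N$ is an accurate foundation set $B$ with $N_b=|B|$ for all $b\in B$. We call $N$ a \emph{uniform scale} if it is nontrivial and
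\begin{enumerate}[(U1)]
\item each element of $S$ belongs to a block; and
\item each foundation set contained in $N^{-1}(n)$ has at least $n$ elements.
\end{enumerate}
\end{definition}

Every generalized scale is uniform, see Proposition~\ref{prop:gen}. The new freedom is that a fibre of $N$ may contain many inequivalent blocks.

Our main tool is a function $\nu\colon S\to\N^\times\cup\{\infty\}$ attached to every monoid by a sieve on its foundation sets, see Definition~\ref{def:sieve}. Theorem~\ref{thm:unique} shows that any uniform scale equals $\nu$. Hence \emph{every monoid has at most one uniform scale, and in particular at most one generalized scale}. Theorem~\ref{thm:exist} shows that a uniform scale exists if and only if
\[ S\neq S_c,\qquad \nu<\infty,\qquad \nu(st)\geq\nu(s)\nu(t)\quad\text{for all }s,t\in S. \]
A generalized scale exists if and only if, in addition, $|\nu^{-1}(n)/_\sim|\leq n$ for all $n$. In contrast to the right LCM case, its image can be any nontrivial submonoid of $\N^\times$.

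For right LCM monoids we prove more. Theorem~\ref{thm:kraft} shows that (U1) implies (U2), so that (U1) alone determines the scale. This is the most delicate step, and it fails already for a $2$-graph, see Example~\ref{ex:sharp}. It leads to a second necessary and sufficient criterion, Theorem~\ref{thm:local}, which involves only the noncore irreducible elements and their pairwise least common multiples. Of (S1)--(S4), only (S3) is retained as it stands. In particular, Corollary~\ref{cor:graph} shows that the construction in \cite{Sta} yields the uniform scale when (S1) is reduced to finiteness and (S4) is weakened.

The last section treats semidirect products, higher-rank graphs and equilibrium states. It also records what our methods leave out.

\section{Preliminaries}\label{sec:prelim}
Unless stated otherwise, $S$ is an arbitrary monoid. Foundation sets are nonempty, and $\{a\}$ is a foundation set precisely when $a\in S_c$. An \emph{orthogonal set} is a finite, possibly empty, set of mutually orthogonal elements.

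\begin{lemma}\label{lem:prod}
\begin{enumerate}[(i)]
\item If $F$ and $G_f$, $f\in F$, are foundation sets, then so is $\bigcup_{f\in F}fG_f$.
\item Suppose that $S$ is left cancellative and that all these sets are accurate. Then the union is accurate and has $\sum_f|G_f|$ elements. In particular, a product of two blocks is a block.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $s\in S$, write $sx=fy$ with $f\in F$, and then $yu=gv$ with $g\in G_f$. Now $sxu=fgv$, which proves (i). In (ii), $fg\Cap f'g'$ forces $f=f'$. Left cancellation then gives $g\Cap g'$, so $g=g'$.
\end{proof}

\begin{proposition}\label{prop:gen}
The generalized scales on $S$ are exactly the uniform scales $N$ with $|N^{-1}(n)/_\sim|\leq n$ for all $n$.
\end{proposition}
\begin{proof}
Let $N$ be a generalized scale and $n\in N(S)$. By (G1)--(G3), every transversal $B$ for $N^{-1}(n)/_\sim$ is a block, so (U1) holds. If $F\subset N^{-1}(n)$ is a foundation set, each $b\in B$ meets some $f\in F$, and $b\sim f$ by (G2). Hence $|F|\geq n$.

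Conversely, let $N$ be a uniform scale with the stated bound. A block in $N^{-1}(n)$ consists of $n$ inequivalent elements, so it is a transversal for $N^{-1}(n)/_\sim$. Since the relation $\Cap$ depends only on equivalence classes, (G1)--(G3) follow.
\end{proof}

For the rest of this section, let $S$ be a right LCM monoid. Whenever $s\Cap t$, we fix a generator $s\vee t=t\vee s$ of $sS\cap tS$, with $s\vee s=s$, and define $s\bs t$ by
\[ s\,(s\bs t)=s\vee t. \]
For an orthogonal set $A$, let $s\bs A:=\{s\bs a\mid a\in A,\ a\Cap s\}$.

\begin{lemma}\label{lem:res}
We have $sr\Cap t$ if and only if $s\Cap t$ and $r\Cap s\bs t$. If $A$ is an orthogonal set, then $s\bs A$ is an orthogonal set with one element for each $a\in A$ that meets $s$. If $A$ is also a foundation set, then so is $s\bs A$.
\end{lemma}
\begin{proof}
If $s\Cap t$, left cancellation gives $srS\cap tS=s\big(rS\cap(s\bs t)S\big)$. This proves the first and the last claim. If $s\bs a$ meets $s\bs a'$, then $s\vee a$ meets $s\vee a'$, so $a=a'$.
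\end{proof}

We recall the terminology of \cite[Section~4]{Sta}. An element $s\notin S_c$ is \emph{noncore irreducible} if $s\sim tr$ implies $t\in S_c$ or $r\in S_c$. These elements form a set $\CI(S)$, which is a union of equivalence classes. The monoid is \emph{noncore factorable} if each element outside $S_c$ is equivalent to a product of elements of $\CI(S)$.

The \emph{core graph} $\Gamma(S)$ has vertex set $\CI(S)/_\sim$, and distinct vertices $[s],[t]$ are adjacent if $s\Cap t$. Its \emph{coconnected components} are the subgraphs induced on the connected components of the complementary graph. We write $V(s)$ for the vertex set of the one containing $[s]$. Note that $V(s)\neq V(t)$ implies $s\Cap t$. \emph{Balanced factorization} means that $s\bs t\in\CI(S)$ and $V(s\bs t)=V(t)$ whenever $V(s)\neq V(t)$.

We need the following facts from \cite[Lemmas~2.1--2.3, Lemma~4.6 and Proposition~4.7]{Sta}.

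\begin{lemma}\label{lem:facts}
Let $r,s,t\in S$ and $a\in S_c$.
\begin{enumerate}[(i)]
\item We have $s\sim t$ if and only if $sb=tc$ for some $b,c\in S_c$, and then $s\bs t\in S_c$. Consequently, $rs\sim rt$ if and only if $s\sim t$.
\item We have $s\bs a\in S_c$.
\item We have $as\in\CI(S)$ if and only if $s\in\CI(S)$, and $[s]\mapsto[as]$ is an automorphism of $\Gamma(S)$.
\end{enumerate}
\end{lemma}

\section{Uniqueness of the uniform scale}\label{sec:unique}
For a homomorphism $N\colon S\to\N^\times$ and a finite set $F\subset S$, put
\[ \kappa(F):=\sum_{f\in F}\frac1{N_f}. \]
For free monoids this is the Kraft sum of coding theory. The next inequality is an analogue of B.~H.~Neumann's inequality for coverings of a group by cosets \cite{Neu}. The device of refining a foundation set into a single fibre comes from the proof of \cite[Proposition~3.6(v)]{ABLS}.

\begin{lemma}\label{lem:ineq}
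If $N$ is a uniform scale on a monoid $S$, then $\kappa(F)\geq1$ for every foundation set $F$.
\end{lemma}
\begin{proof}
Let $L:=\prod_{f\in F}N_f$. For $f\in F$ we have $L/N_f\in N(S)$, so (U1) provides a block $G_f$ with $L/N_f$ elements. By Lemma~\ref{lem:prod}, $\bigcup_f fG_f$ is a foundation set. It lies in $N^{-1}(L)$ and has at most $L\kappa(F)$ elements. Thus $L\kappa(F)\geq L$ by (U2).
\end{proof}

\begin{definition}\label{def:sieve}
For a monoid $S$, define subsets $S_1,S_2,\ldots$ recursively: $S_n$ is the union of all foundation sets with exactly $n$ elements that are disjoint from $S_1\cup\dots\cup S_{n-1}$. The \emph{sieve function} of $S$ is given by $\nu(s):=n$ for $s\in S_n$, and $\nu(s):=\infty$ if $s$ lies in no $S_n$.
\end{definition}

Thus $S_1=S_c$, and $\nu$ depends only on the relation $\Cap$.

\begin{thm}\label{thm:unique}
Any uniform scale on a monoid $S$ equals $\nu$. In particular, every monoid admits at most one uniform scale and at most one generalized scale.
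\end{thm}
\begin{proof}
Let $N$ be a uniform scale. We show $S_n=N^{-1}(n)$ by induction on $n$. If this holds for all smaller indices, then $S_n$ is the union of the $n$-element foundation sets on which $N\geq n$. Every block with $n$ elements is such a set, so $N^{-1}(n)\subset S_n$ by (U1). Conversely, if $F$ is such a set and $N_f>n$ for some $f\in F$, then $\kappa(F)<1$. This contradicts Lemma~\ref{lem:ineq}, so $S_n\subset N^{-1}(n)$. The claim on generalized scales follows from Proposition~\ref{prop:gen}.
\end{proof}

Our next goal is to dispense with (U2) for right LCM monoids. We want $\kappa(A)=1$ for every accurate foundation set $A$, although (U1) provides this only for blocks. The two are compared by double counting. For orthogonal sets $A$ and $B$, Lemma~\ref{lem:res} gives
\begin{equation}\label{eq:double}
\sum_{a\in A}\frac{\kappa(a\bs B)}{N_a}
=\sum_{\substack{a\in A,\ b\in B\\ a\Cap b}}\frac1{N_{a\vee b}}
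=\sum_{b\in B}\frac{\kappa(b\bs A)}{N_b}.
\end{equation}
A direct induction on $|A|$ fails, because the blocks through the elements of $A$ may be much larger than $A$. The following estimate controls sets of every size in terms of small ones.

\begin{lemma}\label{lem:bound}
Let $S$ be a right LCM monoid, $N\colon S\to\N^\times$ a homomorphism with \textup{(U1)}, and $m\geq2$. Suppose that $\kappa(F)=1$ for all accurate foundation sets $F$ with $|F|<m$. Then every orthogonal set $A$ satisfies
\[ \kappa(A)\leq\max\{1,|A|/m\}. \]
\end{lemma}
\begin{proof}
We use induction on $|A|$. The claim is clear if $N_a\geq m$ for all $a\in A$, which includes the case $A=\emptyset$. Otherwise, choose $a_0\in A$ with $k:=N_{a_0}<m$ and a block $B\ni a_0$. For $a\in A$, the accurate foundation set $a\bs B$ has at most $k$ elements, so $\kappa(a\bs B)=1$. Hence \eqref{eq:double} reads
\[ \kappa(A)=\frac1k\sum_{b\in B}\kappa(b\bs A). \]
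For $b=a_0$ we have $b\bs A=\{1\}$. Any other $b\in B$ is orthogonal to $a_0$, so $|b\bs A|<|A|$ and the induction hypothesis applies. Thus $\kappa(A)$ is an average of numbers that are at most $\max\{1,|A|/m\}$.
\end{proof}

\begin{proposition}\label{prop:equal}
Let $S$ be a right LCM monoid and $N\colon S\to\N^\times$ a homomorphism with \textup{(U1)}. Then $\kappa(A)=1$ for every accurate foundation set $A$.
\end{proposition}
\begin{proof}
We use induction on $m:=|A|$. If $A=\{a\}$, then $a$ meets every element. So the only possible block containing $a$ is $\{a\}$, and $N_a=1$.

Let $m\geq2$. Lemma~\ref{lem:bound} applies and gives $\kappa(A)\leq1$. Choose $a_0\in A$ with $n:=N_{a_0}$ minimal, and a block $B\ni a_0$. For each $b\in B$, the accurate foundation set $b\bs A$ has fewer than $m$ elements, since either $b=a_0$ or $b\perp a_0$. So the right-hand side of \eqref{eq:double} is $\kappa(B)=1$.

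On the left-hand side, $a_0$ contributes $1/n$. Any other $a\in A$ is orthogonal to $a_0$, so $|a\bs B|\leq n-1$. By Lemma~\ref{lem:bound},
\[ 1\leq\frac1n+c\sum_{a\in A\setminus\{a_0\}}\frac1{N_a},\qquad\text{where } c:=\max\Big\{1,\frac{n-1}m\Big\}. \]
If $c>1$, minimality of $n$ yields $1\leq\frac1n+\frac{n-1}{m}\cdot\frac{m-1}{n}<1$, which is absurd. So $c=1$, and the inequality says that $\kappa(A)\geq1$.
\end{proof}

\begin{lemma}\label{lem:refine}
In the situation of Proposition~\ref{prop:equal}, let $F\subset S$ be finite. There is an accurate foundation set $H$ such that, for all $h\in H$ and $f\in F$, either $h\in fS$ or $h\perp f$. Moreover, if $q\in S$ is such that every $h\in H$ satisfies $h\in qS$ or $h\perp q$, then
\begin{equation}\label{eq:mass}
\kappa(H\cap qS)=1/N_q.
\end{equation}
\end{lemma}
\begin{proof}
For $F=\emptyset$, take $H=\{1\}$. If $H$ works for $F$ and $B$ is a block containing $f'$, consider
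\[ H':=\bigcup_{h\in H}h\,(h\bs B)=\{h\vee b\mid h\in H,\ b\in B,\ h\Cap b\}. \]
This is an accurate foundation set by Lemmas~\ref{lem:prod} and~\ref{lem:res}, and it works for $F\cup\{f'\}$. For the last claim, note that $N_qN_{q\bs h}=N_h$ for $h\in qS$. Hence $\kappa(H\cap qS)=\kappa(q\bs H)/N_q$, and $\kappa(q\bs H)=1$ by Proposition~\ref{prop:equal}.
\end{proof}

\begin{thm}\label{thm:kraft}
On a right LCM monoid $S$, every nontrivial homomorphism $N\colon S\to\N^\times$ with \textup{(U1)} is a uniform scale. In particular, there is at most one such homomorphism.
\end{thm}
\begin{proof}
Let $F\subset N^{-1}(n)$ be a foundation set and take $H$ as in Lemma~\ref{lem:refine}. Each $h\in H$ meets some $f\in F$, and thus lies in $fS$. Therefore
\[ \frac{|F|}{n}=\sum_{f\in F}\kappa(H\cap fS)\geq\kappa(H)=1. \]
This is (U2). Uniqueness follows from Theorem~\ref{thm:unique}.
\end{proof}

\section{Existence and construction of uniform scales}\label{sec:exist}
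By Theorem~\ref{thm:unique}, the only candidate for a uniform scale is $\nu$. The foundation sets used in the sieve need not be accurate, but one inequality turns out to force both accuracy and multiplicativity.

\begin{lemma}\label{lem:sieve}
Let $S$ be a monoid and $n\geq1$.
\begin{enumerate}[(i)]
\item Each $s\in S_n$ lies in an $n$-element foundation set contained in $S_n$.
\item If $F$ is a foundation set with $|F|\leq n$ and $\nu\geq n$ on $F$, then $|F|=n$ and $F\subset S_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds by definition. In (ii), the set $F$ is disjoint from $S_k$ for all $k<|F|$, so $F\subset S_{|F|}$. As $F$ is nonempty, this gives $|F|\geq n$.
\end{proof}

\begin{thm}\label{thm:exist}
A monoid $S$ admits a uniform scale if and only if
\begin{enumerate}[(i)]
\item $S\neq S_c$;
\item $\nu(s)<\infty$ for all $s\in S$; and
\item $\nu(st)\geq\nu(s)\nu(t)$ for all $s,t\in S$.
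\end{enumerate}
It admits a generalized scale if and only if, in addition,
\begin{enumerate}[(i),start=4]
\item $|\nu^{-1}(n)/_\sim|\leq n$ for all $n$.
\end{enumerate}
In both cases the scale is $\nu$.
\end{thm}
\begin{proof}
Conditions (i)--(iii) are necessary by Theorem~\ref{thm:unique}, as $\nu^{-1}(1)=S_c$. Suppose that they hold.

Let $s\in S_m$ and $t\in S_n$. Choose foundation sets $F\ni s$ and $G\ni t$ as in Lemma~\ref{lem:sieve}(i). Then $FG$ is a foundation set with at most $mn$ elements, and $\nu\geq mn$ on $FG$ by (iii). Lemma~\ref{lem:sieve}(ii) gives $\nu(st)=mn$. So $\nu$ is a homomorphism, and it is nontrivial by (i). The same lemma gives (U2).

For (U1), we show that every $m$-element foundation set $F\subset S_m$ is accurate. Suppose that $fx=f'y$ for distinct $f,f'\in F$. Then $k:=\nu(x)=\nu(y)$. For each $g\in F$, choose a $k$-element foundation set $G_g\subset S_k$, in such a way that $x\in G_f$ and $y\in G_{f'}$. The foundation set $\bigcup_{g\in F}gG_g$ lies in $S_{mk}$. Since $fx=f'y$, it has fewer than $mk$ elements, contradicting Lemma~\ref{lem:sieve}(ii).

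The statement on generalized scales now follows from Proposition~\ref{prop:gen}.
\end{proof}

For the rest of this section, $S$ is a right LCM monoid. Here Theorem~\ref{thm:kraft} allows us to replace the sieve by conditions on the noncore irreducibles.

\begin{definition}\label{def:weight}
A \emph{weight} is a map $w\colon\CI(S)\to\{2,3,\ldots\}$ that is constant on equivalence classes and satisfies $w(as)=w(s)$ for $a\in S_c$ and $s\in\CI(S)$. For $x\in S$, put
\[ W(x):=\{w(s_1)\cdots w(s_k)\mid k\geq0,\ s_i\in\CI(S),\ x\sim s_1\cdots s_k\}. \]
\end{definition}

The set $W(x)$ depends only on $[x]$. Left divisors of core elements lie in the core, so $W(x)=\{1\}$ for $x\in S_c$, while $1\notin W(x)$ otherwise. Noncore factorability says that all $W(x)$ are nonempty.

\begin{lemma}\label{lem:W}
For $a\in S_c$ and $x,y\in S$, we have $W(ax)=W(x)$ and $W(x)W(y)\subset W(xy)$.
\end{lemma}
\begin{proof}
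We use Lemma~\ref{lem:facts} throughout. The first claim is clear for $x\in S_c$, so let $x\notin S_c$. If $x\sim t_1\cdots t_\ell$ with $t_j\in\CI(S)$, then $ax\sim(at_1)t_2\cdots t_\ell$. Thus $W(x)\subset W(ax)$.

Conversely, let $ax\sim t_1\cdots t_\ell$ with $t_j\in\CI(S)$. Put $a_0:=a$, $a_j:=t_j\bs a_{j-1}\in S_c$ and $t_j':=a_{j-1}\bs t_j$. Then $a_{j-1}t_j'=t_ja_j\sim t_j$, so $t_j'\in\CI(S)$ and $w(t_j')=w(t_j)$. From $at_1'\cdots t_\ell'=t_1\cdots t_\ell a_\ell\sim ax$ we get $x\sim t_1'\cdots t_\ell'$. This proves the first claim.

For the second, let $x\sim s_1\cdots s_k$ with $s_i\in\CI(S)$, say $xb=s_1\cdots s_kc$ with $b,c\in S_c$. Put $y':=b\bs y$, so that $by'\sim y$. By the first claim, $W(cy')=W(y')=W(y)$. Hence any $n\in W(y)$ arises from a factorization $cy'\sim t_1\cdots t_\ell$, and
\[ xy\sim xby'=s_1\cdots s_kcy'\sim s_1\cdots s_kt_1\cdots t_\ell.\qedhere \]
\end{proof}

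\begin{thm}\label{thm:local}
A right LCM monoid $S\neq S_c$ admits a uniform scale if and only if it is noncore factorable and has a weight $w$ such that
\begin{enumerate}[(i)]
\item for all $s,t\in\CI(S)$ with $s\Cap t$, there are $p\in W(s\bs t)$ and $q\in W(t\bs s)$ with $w(s)p=w(t)q$; and
\item each $s\in\CI(S)$ lies in an accurate foundation set $F$ with $|F|=w(s)$ and $w(s)\in W(f)$ for all $f\in F$.
\end{enumerate}
In this case $w$ is unique, and the uniform scale is given by $W(x)=\{N_x\}$.
\end{thm}
\begin{proof}
Let $N$ be a uniform scale. By Theorem~\ref{thm:unique}, $N^{-1}(1)=S_c$, so $N$ is constant on equivalence classes by Lemma~\ref{lem:facts}(i). Hence $w:=N|_{\CI(S)}$ is a weight with $W(x)\subset\{N_x\}$. If $x\notin S_c\cup\CI(S)$, then $x\sim tr$ with $N_t,N_r<N_x$. Induction on $N_x$ and Lemma~\ref{lem:W} thus show that $W(x)\neq\emptyset$ for all $x$. Now (i) follows by applying $N$ to $s(s\bs t)=t(t\bs s)$, and (ii) follows from (U1).

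Conversely, assume the conditions. We claim that $n\in W(x)$ implies $W(x)=\{n\}$. The proof is an induction on $n$ of the kind familiar from subword reversing \cite{Deh}, and the case $n=1$ was noted above. Let $n>1$ and $n'\in W(x)$. Splitting off the first factors, we have $x\sim su\sim tv$ with
\[ s,t\in\CI(S),\qquad n/w(s)\in W(u),\qquad n'/w(t)\in W(v). \]
Choose $a,b\in S_c$ with $sua=tvb$. This element equals $(s\vee t)z$ for some $z\in S$, so $ua=(s\bs t)z$ and $vb=(t\bs s)z$. Take $p,q$ as in (i), and $r\in W(z)$. By Lemma~\ref{lem:W}, $pr\in W(u)$ and $qr\in W(v)$. The induction hypothesis for $u$ gives $pr=n/w(s)$, whence $qr=n/w(t)<n$. The induction hypothesis therefore applies to $v$, and gives $n'/w(t)=qr$. So $n'=n$.

Thus $W(x)=\{N_x\}$ defines a map $N$, which is a homomorphism by Lemma~\ref{lem:W}. It is nontrivial because $S\neq S_c$. By (ii), each noncore irreducible lies in a block. By Lemma~\ref{lem:prod}(ii), so does each product of such elements, and $\{1\}$ is a block as well. Replacing an element of a block by an equivalent one yields a block again, so (U1) holds. By Theorem~\ref{thm:kraft}, $N$ is a uniform scale. Finally, $w=N|_{\CI(S)}$ is unique by Theorem~\ref{thm:unique}.
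\end{proof}

\begin{corollary}\label{cor:graph}
Let $S\neq S_c$ be a noncore factorable right LCM monoid. Suppose that
\begin{enumerate}[(i)]
\item the coconnected components of $\Gamma(S)$ are finite and have no edges; and
\item $s\bs t\in\CI(S)$ and $|V(s\bs t)|=|V(t)|$ for all $s,t\in\CI(S)$ with $V(s)\neq V(t)$.
\end{enumerate}
Then $S$ has a uniform scale, determined by $N_s=|V(s)|$ for $s\in\CI(S)$.
\end{corollary}
\begin{proof}
By a \emph{transversal} we mean a set of representatives for the vertices of one coconnected component. Transversals are orthogonal sets by (i). We show by induction on $k$ that each product $s_1\cdots s_k$ of noncore irreducibles meets an element of each transversal $F$.

The case $k=0$ is trivial, and so is the case where $s_1\sim f$ for some $f\in F$. Otherwise $s_1$ meets all elements of $F$. By (ii) and Lemma~\ref{lem:res}, $s_1\bs F$ is an orthogonal set of $|F|$ noncore irreducibles. Their classes are mutually nonadjacent, so they lie in a single coconnected component, which has $|F|$ vertices by (ii). Hence $s_1\bs F$ is a transversal. By induction, $s_2\cdots s_k$ meets some $s_1\bs f$, and then $s_1\cdots s_k\Cap f$.

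As $S$ is noncore factorable, every transversal is therefore an accurate foundation set. It avoids $S_c$, so it has at least two elements. By Lemma~\ref{lem:facts}(iii), $w(s):=|V(s)|$ is a weight, and it satisfies Theorem~\ref{thm:local}(ii). To check Theorem~\ref{thm:local}(i), let $s\Cap t$. If $V(s)=V(t)$, then $s\sim t$ and we take $p=q=1$. Otherwise, (ii) allows us to take $p=w(t)$ and $q=w(s)$.
\end{proof}

\begin{remark}
Conditions (S1)--(S4) imply the hypotheses of Corollary~\ref{cor:graph}, and the scale is then the one constructed in \cite[Theorem~4.13]{Sta}. In the corollary, the sizes of the components may satisfy any multiplicative relations, and the core may permute the components. Example~\ref{ex:edges} shows that Theorem~\ref{thm:local} also covers monoids that violate (S2).
\end{remark}

\section{Examples, equilibrium states, and limitations}\label{sec:examples}

\subsection{Semidirect products}
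Let $P$ be a left reversible monoid, that is, $P=P_c$. Let it act on a group $G$ by injective endomorphisms $\theta_p$. Suppose that the subgroups $G_p:=\theta_p(G)$ have finite index and are not all equal to $G$. The monoid $G\rtimes_\theta P$ has the product $(g,p)(h,q)=(g\theta_p(h),pq)$. The next result extends the sufficient condition of \cite[Proposition~5.11(i)]{ABLS} in this setting, and makes no assumption on least common multiples.

\begin{proposition}\label{prop:semi}
The map $N_{(g,p)}:=[G:G_p]$ is the uniform scale on $S:=G\rtimes_\theta P$. The monoid $S$ has a generalized scale if and only if $[G:G_p]=[G:G_q]$ implies $G_p=G_q$.
\end{proposition}
\begin{proof}
The map $N$ is a homomorphism since the $\theta_p$ are injective. We have $(g,p)S=gG_p\times pP$, so two elements meet exactly when their cosets intersect. Given finitely many elements $(g_i,p_i)$, choose $r\in\bigcap_ip_iP$. Then $G_r\subset\bigcap_iG_{p_i}$, so $(x,r)$ meets $(g_i,p_i)$ if and only if $x\in g_iG_{p_i}$. It follows that a finite set is a foundation set exactly when its cosets cover $G$, and that two elements are equivalent exactly when their cosets agree.

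The cosets of $G_p$ now give (U1). Counting cosets of $G_r$ shows that fewer than $n$ cosets of index $n$ cannot cover $G$, which is (U2). Finally, $N^{-1}(n)/_\sim$ has $n$ elements for each subgroup of index $n$ among the $G_p$. So Proposition~\ref{prop:gen} and Theorem~\ref{thm:unique} give the last claim.
\end{proof}

\begin{example}
Proposition~\ref{prop:semi} applies in the following cases.
\begin{enumerate}[(a)]
\item Ledrappier's shift and multiplication with flip \cite[Examples~5.3 and~5.4]{Sta} have no generalized scale, but both have a uniform scale. For the former it is the homomorphism proposed there as a substitute, which is thereby shown to be canonical.
\item For the ring of integers $R$ of any number field, the absolute norm gives the uniform scale on $R\rtimes(R\setminus\{0\})$.
\item For any nontrivial submonoid $M\subset\N^\times$, the monoid $\Z\rtimes M$ has a generalized scale with image $M$. So the freeness of $N(S)$ proved in \cite[Proposition~3.1]{Sta} does not extend beyond right LCM monoids.
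\end{enumerate}
\end{example}

\begin{example}[Edges inside a component]\label{ex:edges}
Let $G$ be the compact group obtained as the product of countably infinitely many copies of each finite group. An open subgroup is the product of a finite group with all but finitely many of the factors, so it is topologically isomorphic to $G$. Let $P$ consist of all continuous injective endomorphisms of $G$ with open image. Then $q\in pP$ if and only if $G_q\subset G_p$. Hence $pP\cap qP=rP$ for any $r$ with $G_r=G_p\cap G_q$, and $S=G\rtimes P$ is a right LCM monoid with a uniform scale.

Pull back the nine cosets $\{\pi\mid\pi(i)=j\}$ of the symmetric group on three letters to $G$. They have prime index, so they define vertices of $\Gamma(S)$. Two of them are nonadjacent exactly when they share $i$ or share $j$. Thus all nine lie in one coconnected component, and this component has edges.
\end{example}

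\subsection{Higher-rank graphs}
A $k$-graph with one vertex \cite{KP} is a monoid $S$ with a homomorphism $d\colon S\to\N^k$ such that, with $S^m:=d^{-1}(m)$, multiplication $S^m\times S^{m'}\to S^{m+m'}$ is always bijective. Suppose that all $S^m$ are finite and nonempty, and that not all are singletons. Then $N_s:=|S^{d(s)}|$ is a nontrivial homomorphism for which each $S^m$ is a block.

Let $F\subset N^{-1}(n)$ be a foundation set, and let $m\geq d(f)$ for all $f\in F$. By unique factorization, the sets $fS\cap S^m$ cover $S^m$, and each has $|S^m|/n$ elements. Hence $|F|\geq n$, and $N$ is the uniform scale.

These monoids are cancellative, and the intersection of two principal right ideals is a finite union of principal right ideals. Even so, Theorem~\ref{thm:kraft} does not extend to them.

\begin{example}[(U2) is needed in general]\label{ex:sharp}
Consider the submonoid
\[ S:=\{(u,j)\in\{0,1\}^*\times\N\mid j\leq|u|\leq2j\} \]
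of the product of a free monoid with $(\N,+)$. It is a $2$-graph for $d(u,j):=(2j-|u|,|u|-j)$, and its uniform scale is $2^{|u|}$. Two elements meet exactly when one of their words is a prefix of the other. For the homomorphism $M_{(u,j)}:=3^j$, the sets
\[ \{0,10,11\}\times\{1\}\qquad\text{and}\qquad\{1,00,01\}\times\{1\} \]
are blocks. Their union generates $S$, so $M$ satisfies (U1) by Lemma~\ref{lem:prod}(ii). Yet $M$ differs from the uniform scale.
\end{example}

\subsection{Equilibrium states}
Let $S$ be a countable right LCM monoid with a uniform scale $N$. The algebra $C^*(S)$ is generated by isometries $v_s$ with range projections $e_s$, and $N$ defines a time evolution by $\sigma_x(v_s)=N_s^{ix}v_s$. The boundary quotient $\mathcal Q(S)$ of \cite{BRRW} is the quotient by the projections $\prod_{f\in F}(1-e_f)$, where $F$ runs over the foundation sets. The following statement was proved for generalized scales in \cite{ABLS,BLRS}.

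\begin{corollary}
The algebra $C^*(S)$ has a KMS$_1$-state, and it has no KMS$_\beta$-state for $\beta<1$. A KMS$_\beta$-state factors through $\mathcal Q(S)$ if and only if $\beta=1$.
\end{corollary}
\begin{proof}
For a finite set $F\subset S$, put $\delta(F):=\sum_{K\subset F}(-1)^{|K|}/N_{q_K}$. Here $q_K$ generates $\bigcap_{f\in K}fS$, $q_\emptyset=1$, and terms with empty intersection are omitted. With $H$ as in Lemma~\ref{lem:refine}, equation \eqref{eq:mass} applies to each $q_K$. Inclusion--exclusion gives
\[ \delta(F)=\kappa(\{h\in H\mid h\perp f\text{ for all }f\in F\})\geq0, \]
with equality if $F$ is a foundation set.

The existence criterion of Neshveyev and Stammeier \cite[section ``Scales and quasi-invariant measures'']{NS} yields a KMS$_1$-state provided that $\delta(F)\geq0$ for all finite $F$, and that $sS\cap aS$ is generated by an element of $sN^{-1}(1)$ for all $s\in S$ and $a\in N^{-1}(1)$. The latter holds by Lemma~\ref{lem:facts}(ii), as $N^{-1}(1)=S_c$.

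Any KMS$_\beta$-state $\phi$ satisfies $\phi(e_s)=N_s^{-\beta}$. For a block $B$ with $n>1$ elements, we get $n^{1-\beta}=\phi(\sum_{b\in B}e_b)\leq1$, with equality if $\phi$ factors through $\mathcal Q(S)$. So $\beta\geq1$, and $\beta=1$ in the latter case. Conversely, let $\beta=1$ and $p:=\prod_{f\in F}(1-e_f)$ for a foundation set $F$. Then $\phi(p)=\delta(F)=0$. By the Cauchy--Schwarz inequality, $\phi(xpy)=\phi(py\sigma_i(x))=0$ for analytic $x,y$. So $\phi$ factors through $\mathcal Q(S)$.
\end{proof}

\subsection{Limitations}
For general monoids our existence criterion is phrased in terms of the sieve. We obtain a criterion in terms of irreducible elements only in the right LCM case. Moreover, by Lemma~\ref{lem:refine}, every foundation set in a right LCM monoid with a uniform scale has an accurate refinement. The graph products without this property that were found in \cite{StaAR} therefore have no uniform scale. Whether they carry a canonical real-valued substitute is not addressed here.

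\end{document}
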